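\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\def\p{\partial}
\def\C{\mathbb{C}}
\def\bw{{\bar w}}

\begin{document}
\title{Einstein spaces of the noncommutative frame formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Einstein space-times of Petrov type D which satisfy the
quasi-classical constraints of the noncommutative frame formalism with a
non-degenerate Poisson structure. No symmetry of the frame or of the Poisson
structure is assumed. The solutions are the two Nariai spaces and one static
Kasner metric for each $\Lambda\le0$. The Schwarzschild and Kerr metrics are
excluded, even locally. Every Einstein solution of type III or N is shown to
be of Kundt class.
\end{abstract}

\tableofcontents

\section{Introduction}

A noncommutative space-time is more rigid than a manifold, and it has often
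been hoped that this rigidity would survive the commutative limit in the form
of field equations. In the frame formalism~\cite{Mad} the hope takes a
definite shape. Buri\'c and Madore~\cite{BM11} collected the conditions which
the Leibniz rule and the Jacobi identities impose on a moving frame and a
non-degenerate Poisson structure, and conjectured that they take the place of
the field equations. It was left open which metrics satisfy them. The
difficulty is that the conditions bear on the frame. To exclude a metric one
must exclude all of its orthonormal frames and all symplectic forms.

Earlier results depend on an Ansatz or on compactness. Spherically symmetric
algebras were searched for a black hole in~\cite{BM08,BM14}. Particular frames
were studied for pp-waves~\cite{MMR} and for the Kasner metric~\cite{MMMZ},
where the Jacobi identities forced a modification of the metric. Beggs and
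Majid~\cite{BeM} showed that a rotationally invariant four-dimensional
calculus on the Schwarzschild space-time cannot be associative, and Fritz and
Majid~\cite{FM} extended this to generic spherically symmetric metrics. Their
Poisson structures are degenerate. Hawkins~\cite{Haw} found the constraints in
invariant form and analysed them on compact Riemannian manifolds.

Here we treat the Lorentzian problem locally and without an Ansatz. It is
known that the curvature is quadratic in the momenta~\cite{Mad,BM14}. Our
method is to factorize the Weyl spinor in the ring of polynomials in the
momenta and to compare degrees in the Bianchi identities.

We use the signature $(+---)$ and the notation of Newman and
Penrose~\cite{NP}, except that $\Lambda$ is the cosmological constant, six
times their $\Lambda$. Latin indices are frame indices and $\Psi=\Psi_2$. A
tensor is called constant, affine, polynomial or rational if its frame
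components are such functions of the momenta. All statements are local, on a
connected open set of constant Petrov type.

\subsection{Admissible frames}

In~\cite{BM11} the algebra has four generators, the derivations dual to the
frame are given by commutators with four momenta, and the momenta satisfy
quadratic relations. After rescaling the momenta, the limit is the following
structure. A frame $e_a$ with $g_{ab}=g(e_a,e_b)$ constant is
\emph{admissible} if there are a Poisson bracket and real functions $p_a$ with
\begin{equation}
e_af=\{p_a,f\},\qquad \{p_a,p_b\}=X_{ab}(p),\qquad \deg X_{ab}\le2 .
\label{adm}
\end{equation}
Since the $e_a$ are independent, the bracket is non-degenerate and the $p_a$
are local coordinates. Conversely, every Poisson bracket of degree at most two
defines an admissible frame where $\det X\ne0$.

Condition~(\ref{adm}) is not peculiar to the frame formalism. By~\cite{Haw}, a
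deformation of the algebra of forms which is compatible with the metric
requires the metric contravariant connection to have zero curvature and zero
metacurvature. For a symplectic bracket there is then a parallel orthonormal
coframe. The Poisson tensor maps it to coordinate fields $\p/\p p_a$ and is at
most quadratic in these coordinates. This is~(\ref{adm}).

\subsection{Results}

We shall prove the following statements.

\begin{quote}
{\bf A.} \emph{An Einstein space-time of type D has, locally, an admissible
frame if and only if it is locally the Nariai space $dS_2\times S^2$, the
anti-Nariai space $AdS_2\times H^2$, or}
\begin{equation}
ds^2=r^2(dt^2-dz^2)-\frac{dr^2}{F}-F\,d\phi^2,\qquad
F=\frac{2m}{r}-\frac{\Lambda r^2}{3},
\label{B3}
\end{equation}
\emph{with $r>0$, $m>0$ and $\Lambda\le0$.}

{\bf B.} \emph{An Einstein space-time of type III or N with an admissible
frame is of Kundt class: its repeated principal null congruence has neither
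expansion nor twist. The same holds for type II, except possibly when both
simple principal directions are constant in the frame.}
\end{quote}

The constant $m$ can be scaled to one. For $\Lambda=0$ the metric~(\ref{B3})
is the BIII metric~\cite{ES}, a static Kasner metric with exponents
$(\frac23,\frac23,-\frac13)$. Statement A excludes the Schwarzschild, Kerr and
Taub--NUT metrics and the C-metric, for every $\Lambda$. Statement B excludes
all Robinson--Trautman and all twisting solutions of types III and N.

Necessity is proved in Sections~\ref{const} and~\ref{irr}. The frames are
constructed in Section~\ref{sol}, together with vacuum examples of types II
and N.

\section{Momentum space}

\subsection{The Weyl quartic} \label{quartic}

From~(\ref{adm}), the Jacobi identity and the Koszul formula we have
\begin{equation}
e_a=X_{ab}\frac{\p}{\p p_b},\qquad
C^c{}_{ab}=\frac{\p X_{ab}}{\p p_c},\qquad
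\Gamma_{abc}=\tfrac12(C_{cab}-C_{abc}+C_{bca}),
\label{conn}
\end{equation}
where $[e_a,e_b]=C^c{}_{ab}e_c$ and $\Gamma_{abc}=g(\nabla_ae_b,e_c)$. Hence
the connection is affine, the curvature has degree at most two, and $\nabla$
raises the degree of a polynomial tensor by at most one. A polynomial identity
which holds on an open set holds in the ring $\C[p]$.

Consider the Weyl quartic $W=\Psi_{ABCD}z^Az^Bz^Cz^D$ in $\C[p,z^0,z^1]$. This
ring has unique factorization, and degrees in $p$ add under multiplication. A
repeated root of $W$ comes from a repeated irreducible factor. Since $W$ has
degree at most two in $p$, there are the following possibilities.

For types III and N there is a linear factor of multiplicity at least three.
It cannot depend on $p$, so the repeated principal direction is constant.

For type II either the double factor is constant, or it has degree one in $p$
and the two simple factors are constant.

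For type D we can write $W=UG^2$, where $U\in\C[p]$ and $G$ is a quadratic
form in $z$ whose coefficients have no common factor. The degree of $G$ in $p$
is at most one. If $G$ is reducible, one of its factors is constant. Otherwise
$G$ has degree exactly one and we may take $U=1$. We call this the
\emph{irreducible case}.

Constancy of the principal directions was suggested in~\cite{Proc} as a
criterion for choosing a frame. Here it is largely forced on us.

\subsection{Spin coefficients}

Let $l,n,m,\bar m$ be a null tetrad of constant combinations of the $e_a$, and
let $x,y,w,\bw$ be the corresponding momenta. We write
\begin{equation}
f=\{w,x\},\qquad h=\{y,x\},\qquad j=\{w,\bw\},\qquad k=\{w,y\}.
\end{equation}
Here $h$ is real, $j$ is imaginary, and
\begin{equation}
D=-h\p_y-f\p_w-\bar f\p_\bw,\quad
\Delta=h\p_x-k\p_w-\bar k\p_\bw,\quad
\delta=f\p_x+k\p_y+j\p_\bw .
\label{ops}
\end{equation}
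Comparison of~(\ref{conn}) with the Newman--Penrose commutators gives, with
subscripts denoting partial derivatives,
\begin{equation}
\begin{aligned}
f_x&=\bar\alpha+\beta-\bar\pi, & f_y&=\kappa, &
f_w&=\bar\epsilon-\epsilon-\bar\rho, & f_\bw&=-\sigma,\\
k_x&=-\bar\nu, & k_y&=\tau-\bar\alpha-\beta, &
k_w&=\mu-\gamma+\bar\gamma, & k_\bw&=\bar\lambda,\\
h_x&=\gamma+\bar\gamma, & h_y&=\epsilon+\bar\epsilon, &
h_\bw&=-\tau-\bar\pi,\\
j_x&=\mu-\bar\mu, & j_y&=\rho-\bar\rho, & j_\bw&=\bar\alpha-\beta .
\end{aligned}
\label{spin}
\end{equation}

\section{A constant principal direction} \label{const}

In this section the metric is Einstein, $W\ne0$, and a repeated principal
direction is constant. We take $l$ along it. Then $\Psi_0=\Psi_1=0$, and
$\kappa=\sigma=0$ by the Goldberg--Sachs theorem. By~(\ref{spin}), $f$ depends
only on $x$ and $w$.

\subsection{The expansion}

We show that $\rho=0$. From~(\ref{spin}) and the Sachs equation,
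\begin{equation}
\rho+\bar\rho=-f_w-\overline{f_w},\qquad D\rho=\rho(\rho+h_y).
\label{sachs}
\end{equation}
Suppose that $\rho$ is not the zero polynomial. By the first equation the
constant $\rho_y$ is imaginary. The coefficient of $y^2$ in the second gives
$\rho_y(\rho_y+\frac32h_{yy})=0$, and $h_{yy}$ is real. Hence $\rho_y=0$. Then
$D\rho$ is independent of $y$, and so is $h_y$.

Let $a$ be the coefficient of $w^2$ in $f$ and let $E=h_{yw}$. The first
equation of~(\ref{sachs}) gives $\rho_w+\overline{\rho_\bw}=-2a$. The
coefficients of $w^2$, $\bw^2$ and $w\bw$ in the second give
\begin{equation}
\rho_w(\rho_w+E+a)=0,\quad
\rho_\bw(\rho_\bw+\bar E+\bar a)=0,\quad
\rho_w(\rho_\bw+\bar E)+\rho_\bw(\rho_w+E)=0 .
\end{equation}
If $\rho_w$ and $\rho_\bw$ are both non-zero, we find
$\rho_w=\overline{\rho_\bw}=-a$ and $E=0$, and the last equation gives $a=0$,
a contradiction. If exactly one is non-zero, the last equation gives $E=0$.
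That coefficient, or its conjugate, then equals both $-a$ and $-2a$, again a
contradiction. Hence $\rho_w=\rho_\bw=a=0$.

Thus $\rho=\rho(x)$ and $D\rho=0$, so that
$\epsilon+\bar\epsilon=h_y=-\rho$. In particular $\rho$ is real, $\epsilon$
depends only on $x$, and
\begin{equation}
Dx=0,\qquad Dy=\rho y-h_0(x,w,\bw),\qquad
Dw=(\rho+\epsilon-\bar\epsilon)w-f_0(x)
\end{equation}
for some polynomials $h_0$ and $f_0$. Fix a generic real $x$ and order the
monomials in $y,w,\bw$ lexicographically. The operator $D$ is triangular. Its
diagonal entry on a monomial of total degree $d$ has real part $d\rho$.

The first of $\Psi_2,\Psi_3,\Psi_4$ which does not vanish satisfies the
corresponding Bianchi identity
\begin{equation}
D\Psi_2=3\rho\Psi_2,\qquad D\Psi_3=2(\rho-\epsilon)\Psi_3,\qquad
D\Psi_4=(\rho-4\epsilon)\Psi_4 .
\end{equation}
In each case the eigenvalue has real part $3\rho$. The leading monomial of
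this component must therefore have degree three, whereas the curvature has
degree at most two. We conclude that $\rho=0$. Together with
Section~\ref{quartic} this proves Statement B.

\subsection{The Weyl scalar} \label{scalar}

Assume now that $\Psi\ne0$. Since $\rho=0$, the bracket $j$ is independent of
$y$ and $f_w$ depends only on $x$. Put $\chi=j_\bw$. The Ricci identities
(4.2c,\,p,\,q) of~\cite{NP} and one Bianchi identity become
\begin{align}
D\tau&=-f_w\tau, \label{k1}\\
\delta\tau&=(\tau-\chi)\tau, \label{k2}\\
\Psi+\Lambda/3&=\bar\delta\tau-(\bar\chi+\bar\tau)\tau, \label{k3}\\
\delta\Psi&=3\tau\Psi. \label{k4}
\end{align}
If $\tau=0$, then $\Psi=-\Lambda/3$. Suppose that $\tau\ne0$. We remove the
variables $y$, $\bw$ and $w$ in turn.

If $\tau_y\ne0$, the coefficient of $y^2$ in~(\ref{k2}) gives
$k_{yy}=2\tau_y$. Let $d$ be the degree of $\Psi$ in $y$. The coefficient of
$y^{d+1}$ in~(\ref{k4}) gives $d=3$, which is impossible. So $\tau$, and
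by~(\ref{k3}) also $\Psi$, is independent of $y$.

If $\tau_\bw\ne0$, the coefficient of $\bw^2$ in~(\ref{k2}) gives
$j_{\bw\bw}=\frac23\tau_\bw$. In the same way~(\ref{k4}) requires $\Psi$ to
have degree nine in $\bw$. So $\tau_\bw=0$. Equation~(\ref{k2}) now reads
$f\tau_x=(\tau-\chi)\tau$ and shows that $\chi_\bw=0$. Being imaginary, $j$
contains neither $\bw^2$ nor $w^2$.

If $\tau_w\ne0$, the coefficient of $w^2$ in~(\ref{k2}) gives
$\tau_w=j_{w\bw}$, an imaginary number. By~(\ref{k3}) the part of $\Psi$ which
is quadratic in $w,\bw$ equals $\tau_w^2\,w\bw$. The coefficient of $w^2\bw$
in~(\ref{k4}) gives $\tau_w^3=3\tau_w^3$, a contradiction.

Hence $\tau=\tau(x)$. By~(\ref{k1})--(\ref{k3}) the polynomials $f$, $\chi$
and $\Psi$ also depend only on $x$, and
\begin{equation}
f\Psi_x=3\tau\Psi,\qquad f\tau_x=(\tau-\chi)\tau .
\end{equation}
If $\Psi$ had two distinct roots, the first equation would make $f$
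proportional to $\Psi$ and $\tau$ proportional to $\Psi_x$. The second would
then give $f$ a third root, midway between the other two. Therefore
\begin{equation}
\Psi=c_0(x-x_0)^d,\qquad f=\tfrac3d(x-x_0)\tau,\qquad
\chi=\tau-\tfrac3d(x-x_0)\tau_x,
\end{equation}
with $d=1$ or $2$, and~(\ref{k3}) becomes
\begin{equation}
c_0(x-x_0)^d+\Lambda/3=\tfrac3d(x-\bar x_0)\,\p_x|\tau|^2-2|\tau|^2 .
\end{equation}
For $d=1$ the coefficient of $x^2$ gives $\tau_x=0$, and then the right-hand
side is constant, which is impossible. For $d=2$ it gives $c_0=|\tau_x|^2$.
The imaginary part of the coefficient of $x$ shows that $x_0$ is real, and we
translate it to zero. The remaining coefficients yield
\begin{equation}
\Psi=|\tau_x|^2x^2,\qquad |\tau|^2=\Psi-\Lambda/6,\qquad
\Lambda=-6|\tau(0)|^2\le0 .
\label{psi}
\end{equation}

So far the argument applies to types II and D. Now let the type be D. If
$\Psi$ is constant, the Bianchi identities make the two principal 2-planes
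parallel. The space is then an Einstein product of two curved surfaces, which
is Nariai or anti-Nariai.

Otherwise~(\ref{psi}) holds, $\Psi$ is real, and Appendix~\ref{prod} applies.
Since $D\Psi=0$, the gradient of the curvature of the Lorentzian factor is
null, and hence zero. The metric is a warped product with this factor as
fibre. The 1-form $s=-\frac13d\log\Psi$ has
$s^2=-2|\tau|^2=\Lambda/3-2\Psi$, so the fibre is flat by~(\ref{birk}). Since
$\Psi>0$ and $\Lambda\le0$, the metric is~(\ref{B3}).

\section{The irreducible case} \label{irr}

We show that this case does not occur. Let $W=G^2$ with $G$ affine and
irreducible. In a principal dyad $G_{AB}$ is a constant multiple of
$\Psi^{1/2}o_{(A}\iota_{B)}$. Thus $\Psi$ is a constant multiple of the
discriminant of $G$. It has degree at most two and is not a square, so it is
non-constant and has no repeated factor. Put
\begin{equation}
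\psi=\Psi^{1/3},\qquad s=-d\log\psi .
\end{equation}
The Bianchi identities state that $\Psi^{-5/6}G_{AB}$ is a Killing
spinor~\cite{WP}, that is,
\begin{equation}
\nabla_{A'(A}G_{BC)}=-\tfrac52\,s_{A'(A}G_{BC)} .
\end{equation}
The left-hand side is polynomial of degree at most two, and the coefficients
of $G$ have no common factor. By Gauss's lemma $s$ is affine.

\subsection{Reality}

We first prove that $\bar\Psi$ is a constant multiple of $\Psi$. In this
subsection the spin coefficients refer to a principal tetrad, with
$\rho'=-\mu$ and $\tau'=-\pi$. The components of $-s$ along $l,m,\bar m,n$ are
$\rho,\tau,\tau',\rho'$, and those of $-\bar s$ are
$\bar\rho,\bar\tau',\bar\tau,\bar\rho'$.

In an Einstein space the divergence of a Killing spinor is a complex Killing
vector. Here it is
\begin{equation}
\xi=\psi^{-1}(\rho'l-\rho n-\tau'm+\tau\bar m).
\end{equation}
It annihilates $\bar\psi$ and preserves the direction of $l$. The equation
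$\xi\bar\psi=0$, split into real and imaginary parts, and the $m$-component of
$[l,\xi]$ give
\begin{equation}
\rho\bar\rho'=\bar\rho\rho',\qquad |\tau|=|\tau'|,\qquad
(D+\epsilon-\bar\epsilon)\tau'=2\rho\tau'-\bar\rho\tau'-\rho\bar\tau .
\label{id}
\end{equation}
These identities are known; see~\cite{EGM}, equations (28) and (31). We also
have the Ricci identities
\begin{equation}
(D-\epsilon-\bar\epsilon)\rho=\rho^2,\qquad
(D-\epsilon+\bar\epsilon)\tau=\rho(\tau-\bar\tau').
\label{ric}
\end{equation}

Suppose that $\Psi$ and $\bar\Psi$ are not proportional. Then their square
roots generate an extension of $\C(p)$ of degree four. Its Galois group
exchanges the directions $o,\iota$ and, independently, the directions
$\bar o,\bar\iota$. It therefore permutes the directions $l,m,\bar m,n$
transitively. Consequently a rational 1-form which vanishes on one of them is
zero. In particular none of $\rho,\tau,\tau',\rho'$ is zero. The group
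permutes the four ratios
\begin{equation}
R_1=\rho/\bar\rho=\rho'/\bar\rho',\qquad
R_2=\tau'/\bar\tau=\tau/\bar\tau' ,
\end{equation}
so $T=R_1+R_2$ and $R_1R_2$ are rational. From~(\ref{id}) and~(\ref{ric}),
\begin{equation}
DR_1=\bar\rho\,(R_1^2-R_1),\qquad
DR_2=\bar\rho\,(R_2^2+2R_1R_2-2R_2-R_1).
\end{equation}
Thus $DT=\bar\rho\,T(T-2)$. The rational 1-form $dT-T(T-2)\,d\log\bar\psi$
vanishes on $l$ and is therefore zero. Unless $T=0$ or $T=2$, it follows that
$(T-2)/T$ is a non-zero constant multiple of $\bar\Psi^{2/3}$. This is
impossible, since $\bar\Psi^{2/3}$ is not rational.

If $T=2$, then $R_1=R_2=1$ because $|R_1|=|R_2|=1$, and so $s=\bar s$. If
$T=0$, then $\psi\xi=R_1\bar\psi\bar\xi$. Proportional Killing vectors have a
constant ratio, so $(\Psi/\bar\Psi)^{2/3}$ is a constant multiple of the
rational function $R_1^2=-R_1R_2$. Since $\Psi$ has no repeated factor, both
cases make $\Psi/\bar\Psi$ constant, contrary to the supposition.

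\subsection{The principal planes}

We can now use Appendix~\ref{prod}. In~(\ref{conf}) the tensor
$(\nabla s+s\otimes s)_0$ is polynomial of degree at most two. The left-hand
side of that equation is a constant multiple of
\begin{equation}
\frac{K_1-K_2}{K_1+K_2}\;G_{AB}\bar G_{A'B'} .
\end{equation}
The tensor $G_{AB}\bar G_{A'B'}$ has degree two and its components have no
common factor. The ratio in front of it is therefore constant. But $K_1$ and
$K_2$ are functions on different factors, and their sum is not constant. So
one of them is zero, and the metric is a warped product with flat fibre. With
$q=-2\Psi$, equation~(\ref{birk}) gives
\begin{equation}
dq=-3qs,\qquad s^2=q+\tfrac\Lambda3,\qquad
\nabla_as_b+s_as_b=(q+\tfrac\Lambda3)g_{ab}-\tfrac32\,q\,g^B_{ab},
\label{H}
\end{equation}
where $g^B$ is the metric of the base.

From here on we allow constant complex changes of frame and take
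$g_{ab}=\delta_{ab}$. The area forms of the two principal planes, multiplied
by $\sqrt q$, are constant combinations of the 2-forms defined by $G$ and
$\bar G$. They are therefore affine, and they are simple and dual to each
other. A linear space of simple 2-forms in four dimensions either has a common
vector factor or is dual to a space which has one. Hence one of the principal
planes contains a constant vector $N\ne0$. This vector is not null, since the
null directions of these planes are $l,n,m,\bar m$ and $G$ has no constant
root.

We normalize $N^2=1$ and write the affine 2-form of this plane as $N\wedge V$,
with $V$ affine, $N\cdot V=0$ and $V^2=q$. Since $q$ is not a square, $V$ does
not have a constant direction. A rational function whose product with $V$ is
affine must therefore be constant. The plane is parallel for the product
metric of Appendix~\ref{prod}. The conformal change of connection then gives,
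for some 1-form $M$,
\begin{equation}
\begin{aligned}
\nabla_aN_b&=M_aV_b+(s\cdot N)g_{ab}-N_as_b,\\
\nabla_aV_b&=-qM_aN_b+(s\cdot V)g_{ab}-V_as_b-\tfrac32s_aV_b .
\end{aligned}
\label{NV}
\end{equation}
By the first equation $M$ is constant.

Suppose first that $N$ lies in the base. Then $s=s_0N+s_1V$, with $s_0$ affine
and $s_1$ constant. We differentiate $s\cdot V=s_1q$ and $s\cdot N=s_0$,
using~(\ref{H}) and~(\ref{NV}), and find
\begin{equation}
s_0(M-\tfrac32s_1N)=\tfrac32(s_1^2-1)V,\qquad ds_0=q(s_1M-\tfrac32N).
\end{equation}
The first equation forces $s_1^2=1$, and we choose the sign of $V$ so that
$s_1=1$. Then $s_0^2=\Lambda/3$ by~(\ref{H}). So $s_0$ is constant and
$M=\frac32N$. With indices $i,j$ orthogonal to $N$, equations~(\ref{NV}) give
\begin{equation}
\nabla_aN_b=\tfrac12N_aV_b+s_0(g_{ab}-N_aN_b),\qquad
\nabla_iV_j=q\,\delta_{ij}-\tfrac52V_iV_j .
\label{sys}
\end{equation}
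In Appendix~\ref{poly} we show that these equations force $q$ to be a square.
This is a contradiction.

Suppose finally that the base contains no constant vector, so that $N$ lies in
the fibre. The values of $V$ span $N^\perp$, since a constant vector
orthogonal to $N$ and $V$ would lie in the base. The three components of $V$
are thus linearly independent affine functions. As $s$ is affine and
orthogonal to $N$ and $V$, it has the form $s=\hat N\times V$ for a constant
vector $\hat N\in N^\perp$. By~(\ref{H}),
\begin{equation}
(\hat N^2-1)V^2=(\hat N\cdot V)^2+\Lambda/3 .
\end{equation}
After homogenization $V^2$ is a quadratic form of rank three, while the
right-hand side has rank at most two. Hence $\hat N^2=1$ and
$v_0=\hat N\cdot V$ is a non-zero constant. The other two components of $V$
then have independent linear parts. Differentiating the constants
$\hat N\cdot N$, $\hat N\cdot V$ and $\hat N\cdot s$, we obtain
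\begin{equation}
\begin{gathered}
N^b\nabla_a\hat N_b=-v_0M_a,\qquad V^b\nabla_a\hat N_b=\tfrac32v_0s_a,\\
s^b\nabla_a\hat N_b=(\tfrac q2-\tfrac\Lambda3)\hat N_a-\tfrac32v_0V_a .
\end{gathered}
\label{hat}
\end{equation}

We now keep only the terms of highest degree. That is, we replace $X$ and $q$
by their quadratic parts and $\Gamma$, $s$, $V$ by their linear parts. Then
$N,\hat N,V,s$ are mutually orthogonal, $s^2=V^2=q$ is still not a square, and
$qg^B=q\,\hat N\otimes\hat N+s\otimes s$. Equations~(\ref{hat}) and~(\ref{H})
reduce to~(\ref{sys}) with $(N,V,s_0)$ replaced by $(\hat N,s,0)$.
Appendix~\ref{poly} does not require $X$ to be invertible, so it again gives a
contradiction. This proves the necessity in Statement A.

\section{The solutions} \label{sol}

On a surface of either signature, the bracket
$\{p_1,p_2\}=1+c\,g^{ab}p_ap_b$ gives a metric of constant curvature
proportional to $c$. The direct sum of two such brackets gives admissible
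frames for the Nariai and anti-Nariai spaces.

To obtain~(\ref{B3}), write $w=u+iv$ and consider
\begin{equation}
\begin{aligned}
\{u,x\}&=x^2, & \{u,y\}&=\tfrac13xy-\tfrac43u^2+cv^2,\\
\{v,x\}&=bx, & \{v,y\}&=\tfrac13by+\tfrac23uv+K,\\
\{y,x\}&=2xu, & \{u,v\}&=-\tfrac13(xv+2bu),
\end{aligned}
\label{ex}
\end{equation}
with real constants $b$, $c$ and $K$. When $b=0$, the momentum $x$ is
proportional to the inverse of the Kasner variable, a device also used
in~\cite{MMMZ}. The Jacobi expressions for the triples $(x,u,v)$, $(x,v,y)$,
$(x,u,y)$ and $(u,v,y)$ are $0$, $0$, $-2bc\,xv$ and $bc\,v^2$. We therefore
impose $bc=0$. The Pfaffian of the bracket in the coordinates $(x,y,u,v)$ is
then $-Kx^2$. So for $K\ne0$ we have an admissible frame on the half-space
$x>0$.

The curvature is computed in Appendix~\ref{curv}. Its only non-zero components
are
\begin{equation}
\begin{gathered}
\Lambda=-\tfrac83b^2,\qquad \Phi_{22}=-c(c+2)v^2,\qquad
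\Psi_2=\tfrac49x^2,\\
\Psi_3=\tfrac23x(2u+icv),\qquad
\Psi_4=\tfrac23(2u+icv)^2-icK+\tfrac43\Phi_{22}.
\end{gathered}
\label{excurv}
\end{equation}
For $c=0$ the metric is Einstein and $3\Psi_2\Psi_4=2\Psi_3^2$, so it is of
type D. By Section~\ref{scalar} it is locally~(\ref{B3}). Every $\Lambda\le0$
and every positive value of $\Psi_2=m/r^3$ occurs. This completes the proof of
Statement A.

For $b=0$ and $c=-2$ we obtain a vacuum solution of type II. The other
non-zero values of $c$ give a non-zero null Ricci tensor, of either sign.

There are also vacuum solutions of type N. The linear brackets
\begin{equation}
f=0,\qquad h=x,\qquad j=ix,\qquad k=-\tfrac12w+\tfrac1{\sqrt2}\bw
\end{equation}
satisfy the Jacobi identities and are non-degenerate for $x\ne0$. The non-zero
spin coefficients are $\mu=\frac12(i-1)$, $\gamma=\frac14(2+i)$ and
$\lambda=1/\sqrt2$. One finds $\Phi_{22}=-\mu^2-\mu-\lambda^2=0$, and the only
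curvature component is $\Psi_4=-i\lambda$.

\section{Conclusion}

We have solved the constraints of~\cite{BM11} for Einstein metrics of type D,
and reduced types III and N to the Kundt class. The constraints cannot stand
in for the vacuum field equations. They exclude the Schwarzschild and Kerr
metrics on every open set, and they allow the family~(\ref{ex}), in which the
Ricci tensor varies continuously. They are nevertheless compatible with vacuum
metrics whose curvature invariants are not constant.

A noncommutative model with one of these black holes as its exact limit must
give up part of~(\ref{adm}). It may for example use a degenerate bracket, more
generators, more frame elements or a non-associative calculus.

We have not treated type I, the conformally flat spaces or the exceptional
case of type II in Statement B, nor listed the Kundt solutions of types II,
III and N. Our existence results concern the quasi-classical constraints only.

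\section{Appendices}

\subsection{Conformal products} \label{prod}

We recall the standard structure of an Einstein metric of type D for which
$\Psi$ is non-constant and has constant phase; compare~\cite{ES}. Put
$r=|\Psi|^{-1/3}$, $s=d\log r$ and $\hat g=r^{-2}g$. By the Bianchi
identities, the rescaling removes $\rho,\tau,\mu,\pi$ in a principal tetrad,
while $\kappa,\sigma,\nu,\lambda$ remain zero. Hence $\hat g=\hat g_1+\hat g_2$
is a product of surfaces. We define their curvatures by
${\rm Ric}(\hat g_i)=K_i\hat g_i$, with the sign for which the positive
definite unit sphere has curvature one.

The Weyl scalar $r^2\Psi$ of a product is a fixed real multiple of $K_1+K_2$.
So $\Psi$ is real and $1/r$ is a constant multiple of $K_1+K_2$. Since $g$ is
Einstein, the trace-free Ricci tensor of $\hat g$ is
\begin{equation}
\tfrac12(K_1-K_2)(\hat g_1-\hat g_2)=2(\nabla s+s\otimes s)_0
=-2r\,(\hat\nabla d\,r^{-1})_0 ,
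\label{conf}
\end{equation}
where the subscript denotes the trace-free part. The Hessian of $K_i$ on its
own factor is thus a multiple of $\hat g_i$. If $dK_i$ were null and non-zero
on an open set, differentiation of its norm would show that it is parallel.
The factor would then be flat, a contradiction.

If one curvature, say $K_2$, is constant, then $g=g^B+r^2\hat g_2$ is a warped
product over the base $g^B=r^2\hat g_1$. The Einstein equations integrate as
in Birkhoff's theorem. With $\Phi=r^2s^2$, a function of $r$, they give
\begin{equation}
s^2=\frac{K_2}{r^2}+\frac\Lambda3-2\Psi,\qquad
\nabla dr=\tfrac12\Phi_r\,g^B+\frac\Phi r\,(g-g^B),
\label{birk}
\end{equation}
and $g^B=dr^2/\Phi\pm\Phi\,d\phi^2$ where $\Phi\ne0$.

\subsection{A polynomial system} \label{poly}

Let $X_{ab}$ be any antisymmetric matrix of complex polynomials of degree at
most two. Take $g_{ab}=\delta_{ab}$, define $e_a$ and $\Gamma$
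by~(\ref{conn}), and put $\nabla_aV_b=e_aV_b-\Gamma_{abc}V_c$. Let $N=e_0$,
let $V$ be affine and orthogonal to $N$, and let $s_0$ be constant. We prove
that \emph{if~(\ref{sys}) holds with $q=V^2$, then $q$ is the square of an
affine function.}

Assume the contrary. Then $q$ is not constant and $V$ does not have a constant
direction. Since $\p_cX_{ab}=\Gamma_{abc}-\Gamma_{bac}$ and
$\Gamma_{a0b}=\nabla_aN_b$, the first equation of~(\ref{sys}) gives
\begin{equation}
\p_0X_{ij}=0,\qquad \p_0X_{0i}=-\tfrac12V_i,\qquad
\p_iX_{0j}+\p_jX_{0i}=-2s_0\delta_{ij}.
\end{equation}
Hence $\p_iV_j+\p_jV_i=0$, and $V=A+Bp_0+\Omega\times\vec p$ with constant
vectors $A$, $B$ and $\Omega$. The second equation of~(\ref{sys}) is
\begin{equation}
e_iV_j=q\,\delta_{ij}-\tfrac52V_iV_j+\Gamma_{ijk}V_k,
\label{eV}
\end{equation}
where $\Gamma_{ijk}$ is independent of $p_0$. The coefficient of $p_0^2$ gives
$\frac{11}4B_iB_j=B^2\delta_{ij}$. Comparing ranks we find $B=0$, and
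therefore $\Omega\ne0$.

Write $X_{ij}=\varepsilon_{ijk}Y_k$. Then
$e_iV_j=\Omega_iY_j-(\Omega\cdot Y)\delta_{ij}$. Contraction of~(\ref{eV})
with $V_j$ gives $(V\cdot Y)\Omega=(\Omega\cdot Y-\frac32q)V$, and so
\begin{equation}
V\cdot Y=0,\qquad \Omega\cdot Y=\tfrac32q .
\label{Y}
\end{equation}
Put $Z=\Omega\times V$ and $\p_Z=Z_i\p_i$, and let $\omega$ denote the
constant $\Omega\cdot V$. We have
\begin{equation}
Z^2=\Omega^2q-\omega^2,\qquad V\times Z=q\,\Omega-\omega V,\qquad
\p_ZV=\omega\,\Omega-\Omega^2V .
\end{equation}
By~(\ref{conn}), $\Gamma_{ijk}Z_iZ_jV_k=(V\times Z)\cdot\p_ZY$. Contraction
of~(\ref{eV}) with $Z_iZ_j$ therefore yields
\begin{equation}
(q\,\Omega-\omega V)\cdot\p_ZY=-\tfrac52qZ^2 .
\end{equation}
On the other hand, differentiation of~(\ref{Y}) gives
$\Omega\cdot\p_ZY=-3Z^2$ and $V\cdot\p_ZY=-\frac32\omega q$. It follows that
$Z^2=3\omega^2$, that is, $\Omega^2q=4\omega^2$. As $q$ is not constant,
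$\Omega^2=\omega=0$. Thus $V$ lies in the plane orthogonal to the null vector
$\Omega$. The metric has rank one on this plane, so $q=V^2$ is a square,
contrary to the assumption.

\subsection{Curvature of the solutions} \label{curv}

For the brackets~(\ref{ex}) with $bc=0$, equations~(\ref{spin}) give
$\kappa=\sigma=\rho=\epsilon=0$ and
\begin{equation}
\begin{aligned}
\tau&=\tfrac23(x+ib), & \pi&=-\tfrac13(5x-2ib), &
\alpha&=-\tfrac i2b, & \beta&=\tfrac16(2x-ib),\\
\gamma&=u+\tfrac i2cv, & \mu&=-u+\tfrac i3v, &
\nu&=-\tfrac13y, & \lambda&=-\tfrac53u-i(\tfrac13+c)v .
\end{aligned}
\end{equation}
With $P=\frac13(xv+2bu)$, the derivatives of $(x,y,u,v)$ are
\begin{equation}
\begin{aligned}
D(x,y,u,v)&=(0,\,-2xu,\,-x^2,\,-bx),\\
\delta(x,y,u,v)&=(x^2+ibx,\,k,\,iP,\,-P),\\
\Delta(x,y,u,v)&=(2xu,\,0,\,-{\rm Re}\,k,\,-{\rm Im}\,k).
\end{aligned}
\end{equation}
We insert these in the Ricci identities (4.2) of~\cite{NP}. Equations
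(a), (b), (c), (k) and (p) give
$\Phi_{00}=\Phi_{01}=\Phi_{02}=\Psi_0=\Psi_1=0$. Equations (q), (f) and (l)
give
\begin{equation}
\Psi_2+\Lambda/3=\tfrac49(x^2-2b^2),\qquad
\Psi_2-\Lambda/6\pm\Phi_{11}=\tfrac49(x^2+b^2).
\end{equation}
These fix $\Psi_2$ and $\Lambda$ and show that $\Phi_{11}=0$. Finally (o),
(n), (m) and (j) read
\begin{equation}
\begin{aligned}
\Phi_{12}&=\delta\gamma-\Delta\beta-(\tau-\bar\alpha-\beta)\gamma-\mu\tau
 +\beta(\gamma-\bar\gamma-\mu)-\alpha\bar\lambda,\\
\Phi_{22}&=\delta\nu-\Delta\mu-\mu^2-|\lambda|^2-(\gamma+\bar\gamma)\mu
 +\bar\nu\pi-(\tau-3\beta-\bar\alpha)\nu,\\
\Psi_3&=\bar\delta\mu-\delta\lambda+(\mu-\bar\mu)\pi+\mu(\alpha+\bar\beta)
 +\lambda(\bar\alpha-3\beta)+\Phi_{21},\\
\Psi_4&=\bar\delta\nu-\Delta\lambda-(\mu+\bar\mu+3\gamma-\bar\gamma)\lambda
 +(3\alpha+\bar\beta+\pi-\bar\tau)\nu .
\end{aligned}
\end{equation}
The first expression vanishes, and the other three give~(\ref{excurv}).

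\end{document}
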